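\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.7in,9.2in},centering]{geometry}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Foliations with semi-positive anti-canonical bundle]{On Druel's theorem for foliations with semi-positive anti-canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37F75}

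\begin{abstract}
We give an elementary proof of Druel's structure theorem for foliations with semi-positive anti-canonical bundle on projective manifolds. It uses neither rational curves nor the weak positivity theorem.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This note gives a simpler proof of the following theorem of Druel, by which a regular foliation with semi-positive anti-canonical bundle comes from one whose canonical class is numerically trivial.

\begin{thm}[{\cite[Theorem 1.1]{Dru19}}]\label{thm:intro}
Let $\sG$ be a foliation on a complex projective manifold $X$, with $-K_\sG$ semi-positive. If $\sG$ is regular or has a compact leaf, then $\sG=\phi^{-1}\sE$, where $\phi\colon X\to Y$ is a smooth morphism onto a complex projective manifold and $\sE$ is a foliation on $Y$ with $K_\sE\equiv 0$.
\end{thm}

In \cite{Dru19}, Druel finds a subfoliation $\sH\subseteq\sG$ with $K_\sH\equiv K_\sG$, shows that it is regular, and applies Reeb stability. His $\sH$ is given by the relative maximal rationally connected fibration of the algebraic part of $\sG$, which has a compact leaf by \cite[Lemma 6.2]{Dru17}. The relation $K_\sH\equiv K_\sG$ then rests on three deep results: the theorem of Graber, Harris and Starr \cite{GHS03}, the uniruledness criterion of Campana and P\u{a}un \cite{CP19}, and a logarithmic form of Viehweg's weak positivity theorem \cite[Proposition 4.1]{Dru17}. Ou later treated the case where $-K_\sG$ is only nef \cite{Ou21}. He starts from the same reduction, and adds semistable reduction and the theory of numerically flat direct images. We do not address the nef case.

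\medskip

We keep Druel's plan but define $\sH$ by slopes. The algebraic part, the rationally connected fibration and the three results above are then not needed. Apart from standard facts on projective manifolds (Hodge theory, Riemann--Roch, Bertini, resolution of singularities), we use only the Harder--Narasimhan filtration and its behavior under tensor products, the Bochner formula for a smooth metric, and Reeb stability in its local and global forms.

\subsection*{Outline of the proof}
One may assume that $\sG$ is regular. Let $\sH$ be the part of positive slope in the Harder--Narasimhan filtration of $\sG$, and set $N:=K_\sH-K_\sG$. The inequality $\deg N\le 0$ holds by definition, and counting sections shows that the leaves of $\sH$ are algebraic. The main observation is that, because $\sG$ is regular, a smooth model $F$ of a general leaf of $\sH$ carries two Jacobian determinants: a section $s$ of $K_F-K_\sG$ and a section $e$ of $N$. If $N$ had negative degree on a general complete intersection curve, the Bochner formula would extend $s$ and produce a $1$-form on that curve with a single simple pole. This is impossible, and $N\equiv 0$ follows. Then $e$ has no zero, which forces the general leaf of $\sH$ to be compact. By the Bochner formula again, $\sH$ is a direct summand of $T_X$. Finally, the positivity of the slopes gives $\chi(\sO_F)=1$, which rules out holonomy.

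\subsection*{Sources}
The integrability of the positive part is Miyaoka's observation \cite{Miy87}. Harder--Narasimhan filtrations are played against positivity of relative canonical classes in \cite{Dru17} and \cite{Ou17}. Lemma \ref{lemma:graph} is the algebraicity argument of Bost \cite{Bos01} and Bogomolov--McQuillan \cite{BM16}, in the form given in \cite[Section 4.1]{CP19}. Lemma \ref{lemma:bochner} is the classical computation behind Enoki's injectivity theorem \cite{Eno93} and the smooth case of \cite[Theorem 0.1]{DPS01}. Proposition \ref{prop:regular} is \cite[Proposition 3.1]{Dru19}, modeled on \cite[Theorem 5.6]{LPT18}, and our proof is a shortened form of Druel's. Proposition \ref{prop:degree} is an elementary case of the positivity of direct images (compare \cite{Ber09}); deducing such positivity from injectivity goes back to Koll\'ar \cite{Kol86}. A connection on the holonomy groupoid, as in Proposition \ref{prop:smooth}, is used in \cite{DPPT22}. All these lemmas and propositions are proved below.

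\section{Foliations}

This section contains the facts that do not involve semi-positivity. Throughout, $X$ is a connected complex projective manifold of dimension $n$, and $A$ is an ample divisor on $X$. Line bundles are written additively.

\subsection{Definitions}
By a \emph{foliation} we mean a saturated coherent subsheaf $\sH\subseteq T_X$ that is stable under the Lie bracket. We set $K_\sH:=-\det\sH$. The largest open set $X^\circ$ over which $\sH$ is a subbundle has a complement of codimension at least two. The \emph{leaves} of $\sH$ are taken in $X^\circ$, and $\sH$ is \emph{regular} if $X^\circ=X$. For a smooth morphism $\phi\colon X\to Y$ and a foliation $\sE$ on $Y$, we write $\phi^{-1}\sE:=(d\phi)^{-1}(\phi^*\sE)$.

If $\sH$ has rank $k$, its inclusion in $T_X$ gives a section
$$v_\sH\in H^0\big(X,\wedge^kT_X\otimes\sO_X(K_\sH)\big),$$
whose zero set is exactly $X\setminus X^\circ$. Indeed, $v_\sH$ is decomposable everywhere by continuity. Where it is non-zero it thus defines a subbundle of $T_X$, which equals $\sH$ because both are saturated and they agree generically.

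\subsection{The positive part}
Degrees and slopes are computed against $A^{n-1}$. We write $\mu_{\max}$ and $\mu_{\min}$ for the extreme slopes of the Harder--Narasimhan filtration. A tensor product of slope-semistable sheaves is slope-semistable modulo torsion \cite[Theorem 3.1.4]{HL10}, so both are additive under tensor products. In particular, for a torsion-free sheaf $\sH\neq 0$,
\begin{equation}\label{eq:slope}
\mu_{\max}\big((\Sym^i\sH^*\otimes\wedge^j\sH^*)^{**}\big)\le-(i+j)\,\mu_{\min}(\sH).
\end{equation}

Let $\sG$ be a foliation. Its \emph{positive part} $\sG^+$ is the largest term of its Harder--Narasimhan filtration whose graded pieces all have positive slope. With the usual conventions for the zero sheaf,
\begin{equation}\label{eq:positive}
\mu_{\min}(\sG^+)>0\ge\mu_{\max}(\sG/\sG^+).
\end{equation}
The bracket induces an $\sO_X$-linear map $\sG^+\otimes\sG^+\to\sG/\sG^+$, which vanishes by \eqref{eq:positive}. Hence $\sG^+$ is a foliation.

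\subsection{The graph}
Let $\sH$ be a foliation of rank $k\ge 1$, and let $\Delta$ be the diagonal of $X^\circ\times X^\circ$. If $f$ is a submersion defining $\sH$ near $x\in X^\circ$, the germ at $(x,x)$ of the set $\{(z,w)\mid f(z)=f(w)\}$ does not depend on $f$. These germs glue to a connected, locally closed analytic submanifold $\Lambda\subseteq X^\circ\times X^\circ$ of dimension $n+k$ containing $\Delta$. Let $p$ and $q$ be the two projections to $X$. Along $\Delta$, the map $p$ is a submersion and $dq$ identifies $\ker dp$ with $\sH$. So the normal bundle of $\Delta$ in $\Lambda$ is $\sH_{|X^\circ}$.

\begin{lemma}\label{lemma:graph}
If $\mu_{\min}(\sH)>0$, then the Zariski closure $Z$ of $\Lambda$ in $X\times X$ has dimension $n+k$.
\end{lemma}

\begin{proof}
A section of a line bundle on $Z$ is determined by its restriction to $\Lambda$. Filtering by the order of vanishing along $\Delta$ and using Hartogs' theorem, we get
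$$h^0\big(Z,m(p^*A+q^*A)\big)\le\sum_{i\ge 0}h^0\big(X,(\Sym^i\sH^*)^{**}(2mA)\big).$$
By \eqref{eq:slope}, there is a constant $c$ such that the terms with $i>cm$ vanish. Choose $a>0$ such that $\sH(aA)$ is globally generated. Then $k$ general sections give an injection $\sH^*\subseteq\sO_X(aA)^{\oplus k}$. For $i\le cm$, the $i$-th term is therefore at most
$$\binom{i+k-1}{k-1}\,h^0\big(X,(ai+2m)A\big)=O(m^{n+k-1}).$$
The sum is $O(m^{n+k})$, and the lemma follows since $p^*A+q^*A$ is ample.
\end{proof}

In this situation $Z$ is irreducible, and $\Lambda$ is at each of its points a smooth local branch of $Z$. Hence $\Lambda$ lifts to an open subset, in the classical topology, of the normalization of $Z$. Let $R$ be a projective resolution of this normalization which is an isomorphism over the smooth locus. We call $R$, with its two morphisms $p,q\colon R\to X$, the \emph{graph} of $\sH$. It contains $\Lambda$ as an open subset. Since $p$ has the section $\Delta$ over $X^\circ$, Stein factorization shows that its fibers are connected.

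\subsection{The space of leaves}
We use Reeb stability in the following form.

\begin{thm}\label{thm:reeb}
Let $\sH$ be a regular foliation on $X$ whose compact leaves cover a non-empty open set. Then $X$ is covered by open sets $U=U'/\Gamma$ with the following properties. The group $\Gamma$ is finite, acts freely on the complex manifold $U'$, and acts linearly and faithfully on a ball $B$. There is a $\Gamma$-equivariant proper holomorphic submersion $f\colon U'\to B$ with connected fibers, and the images of these fibers in $X$ are leaves of $\sH$.
\end{thm}

\begin{proof}
The leaves without holonomy have dense union \cite{EMT77}, so one of them is compact. On a compact K\"ahler manifold, if one leaf is compact with finite holonomy, then all leaves are \cite[Theorem 1]{Per01}. The statement is now Reeb's local stability theorem, with $\Gamma$ the holonomy group; see \cite[Section 2.3]{MM03}, or \cite[Theorem 2.4]{HV10} for the holomorphic case.
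\end{proof}

\begin{prop}\label{prop:smooth}
In the setting of Theorem \ref{thm:reeb}, suppose that $\sH$ has rank $k\ge1$, that $\mu_{\min}(\sH)>0$, and that $T_X=\sH\oplus\sH'$ for some holomorphic subbundle $\sH'$. Then $\sH=T_{X/Y}$ for a smooth morphism $\phi\colon X\to Y$ with connected fibers onto a projective manifold.
\end{prop}

\begin{proof}
We first describe the graph $R$. Consider the set of pairs $(z,w)\in X\times X$ that lie on the same leaf. Its intersection with $U\times X$ is the image of the manifold $(U'\times_BU')/\Gamma$ under a finite map, which is injective over the points of $B$ with trivial stabilizer. This set is therefore analytic of dimension $n+k$, and its normalization is smooth and proper over $X$ with connected fibers. Being irreducible and containing $\Lambda$, it equals $Z$. Thus
$$p^{-1}(U)=(U'\times_BU')/\Gamma\subseteq R.$$
In particular, $p$ is smooth, its fibers over $U$ are those of $f$, and $dq$ maps $T_{R/X}$ isomorphically onto $q^*\sH$.

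Fix $j\ge 1$ and consider the vector bundle $\sV:=p_*\Omega^j_{R/X}$, whose fibers are the spaces of holomorphic $j$-forms on the fibers of $p$. We show that $\sV=0$. The subbundle $(dq)^{-1}(q^*\sH')$ is a complement to $T_{R/X}$ in $T_R$, so it provides holomorphic lifts of the local vector fields on $X$. The Lie derivative along these lifts is a holomorphic connection on $\sV$. Hence $\deg\sV=0$.

Let $\sV_i\subseteq\sV$ be the subsheaf of forms vanishing to order at least $i$ along $\Delta$. Then
$$\sV_i/\sV_{i+1}\subseteq\Sym^i\sH^*\otimes\wedge^j\sH^*.$$
These quotients are torsion-free, so only finitely many are non-zero. Moreover $\bigcap_i\sV_i=0$, because $p$ has connected fibers. By \eqref{eq:slope}, every non-zero quotient has negative degree. As the degrees add up to $0$, we get $\sV=0$.

By Hodge symmetry, every fiber $F$ of $f$ now satisfies $\chi(\sO_F)=1$. The group $\Gamma$ acts freely on $F=f^{-1}(0)$, so $1=|\Gamma|\,\chi(\sO_{F/\Gamma})$ and $\Gamma$ is trivial. The proper submersions $f\colon U\to B$ therefore glue to a submersion $\phi$ onto a compact complex manifold $Y$, with the leaves as fibers. If $\omega$ is a K\"ahler form on $X$ with integral class, then so is the fiber integral $\phi_*\omega^{k+1}$ on $Y$. Thus $Y$ is projective.
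\end{proof}

\section{Criteria for regularity and for positivity}

A line bundle is \emph{semi-positive} if it has a smooth hermitian metric with curvature form $\theta\ge 0$. By the $\partial\bar\partial$-lemma, this depends only on its numerical class. Both criteria of this section come from the next lemma.

\begin{lemma}\label{lemma:bochner}
Let $M$ be a hermitian line bundle with curvature form $\theta\ge0$ on a compact K\"ahler manifold $W$. Let $u$ be a $\bar\partial$-harmonic $(0,k)$-form with values in $-M$. Then $\theta\wedge u=0$, and the conjugate $\bar u$, viewed through the metric as an $M$-valued $(k,0)$-form, is holomorphic.
\end{lemma}

\begin{proof}
Let $D=D'+\bar\partial$ be the Chern connection. At each point, write $u=\sum_{|J|=k}u_J\,d\bar z_J$ in an orthonormal frame that diagonalizes $\theta$, with eigenvalues $\lambda_j\ge0$. The Bochner--Kodaira--Nakano identity \cite[Chapter VII, \S\S1--2]{Dem12} reads
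$$0=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2=\|D'u\|^2+\int_W\sum_J\Big(\sum_{j\notin J}\lambda_j\Big)|u_J|^2\,dV.$$
Hence $Du=0$. It follows that $D^2u=0$, that is, $\theta\wedge u=0$. It also follows that $D\bar u=0$, and so $\bar\partial\bar u=0$.
\end{proof}

\begin{prop}\label{prop:regular}
Let $\sH$ be a foliation on $X$ with a compact leaf $F$ and with $-K_\sH$ semi-positive. Then $\sH$ is regular, and it is a direct summand of $T_X$.
\end{prop}

\begin{proof}
We may assume that the rank $k$ of $\sH$ is positive. Let $\omega$ be a K\"ahler form. Contraction with $v_\sH$ is a map $\Omega_X^k\to\sO_X(K_\sH)$, which along $F$ is the restriction of forms to $K_F\cong {K_\sH}_{|F}$. It sends $[\omega^k]\in H^k(X,\Omega^k_X)$ to a class in $H^k(X,K_\sH)$ whose restriction to $F$ is $[\omega^k_{|F}]\neq0$. So the harmonic representative $u$ of this class has non-zero pull-back to $F$.

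By Lemma \ref{lemma:bochner}, $\beta:=\bar u$ is a holomorphic $k$-form with values in $\det\sH$. The holomorphic function $\beta(v_\sH)$ is not identically zero on $F$, hence is a non-zero constant. Thus $v_\sH$ has no zero, and $\sH$ is regular. Moreover, the map
$$T_X\to\wedge^{k-1}\sH^*\otimes\det\sH\cong\sH,\qquad \xi\mapsto(\xi\lrcorner\,\beta)_{|\sH},$$
is an isomorphism on $\sH$, so its kernel is a complement to $\sH$.
\end{proof}

\begin{prop}\label{prop:degree}
Let $g\colon W\to C$ be a morphism from a connected projective manifold of dimension $k+1$ to a smooth projective curve, with a section $\sigma$. Let $L$ be a semi-positive line bundle on $W$, and let $F=g^{-1}(x)$ be a smooth fiber. If $K_F+L_{|F}$ has a section $s$ that does not vanish at $\sigma(x)$, then $\deg\sigma^*(K_{W/C}+L)\ge 0$.
\end{prop}

\begin{proof}
Suppose the contrary, and set $M:=L-g^*\sigma^*(K_{W/C}+L)$. Then $M$ has a metric with curvature $\theta\ge g^*\eta$, where $\eta$ is a K\"ahler form on $C$. Let $u$ be a harmonic $(0,k)$-form with values in $-M$. The $(k,k)$-form $\Omega:=i^{k^2}\bar u\wedge u$ is non-negative, and Lemma \ref{lemma:bochner} gives
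$$0=\theta\wedge\Omega\ge g^*\eta\wedge\Omega\ge0.$$
So $g^*\eta\wedge\Omega=0$, and the pull-back of $u$ to $F$ vanishes. Thus the restriction map $H^k(W,-M)\to H^k(F,-M_{|F})$ is zero. Its Serre dual is the coboundary map
$$H^0(F,K_F+M_{|F})\to H^1(W,K_W+M)$$
of the adjunction sequence, which is then zero too. Since $M_{|F}\cong L_{|F}$, the section $s$ extends to a section of $K_W+M+F$. Pulling back by $\sigma$, we obtain a section of
$$\sigma^*(K_W+M+F)=K_C+[x]$$
that does not vanish at $x$. This is a meromorphic $1$-form on $C$ with a single simple pole, contradicting the residue theorem.
\end{proof}

\section{Proofs}

By Proposition \ref{prop:regular}, the foliation in Theorem \ref{thm:intro} is regular in both cases. It is therefore enough to prove the following statement, which also identifies the morphism $\phi$.

\begin{thm}\label{thm:main}
Let $\sG$ be a regular foliation on $X$ with $-K_\sG$ semi-positive. Then $\sG^+=T_{X/Y}$ for a smooth morphism $\phi\colon X\to Y$ onto a projective manifold, and $\sG=\phi^{-1}\sE$ for a regular foliation $\sE$ on $Y$ with $K_\sE\equiv0$.
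\end{thm}

\begin{proof}
Set $\sH:=\sG^+$, and let $k\le r$ be the ranks of $\sH$ and $\sG$. Set $L:=-K_\sG$ and $N:=K_\sH+L=\det(\sG/\sH)$. By \eqref{eq:positive},
\begin{equation}\label{eq:degN}
N\cdot A^{n-1}\le0.
\end{equation}
If $k=0$, then $L=N$ is semi-positive of non-positive degree, so its curvature vanishes and we take $\phi=\mathrm{id}_X$. Assume from now on that $k\ge1$.

Let $X^\circ$ be the regular locus of $\sH$, and let $p,q\colon R\to X$ be its graph. Let $X^1\subseteq X^\circ$ be a dense Zariski open set over which $p$ is smooth.

\begin{claim}\label{claim:sections}
Let $x\in X^1$ and $F:=p^{-1}(x)$. There are sections
$$s\in H^0(F,K_F+q^*L)\quad\text{and}\quad e\in H^0(F,q^*N),$$
both non-zero at $(x,x)$, such that $e$ vanishes on $F\setminus q^{-1}(X^\circ)$.
\end{claim}

\begin{proof}
By the Frobenius theorem, there are coordinates $z_1,\dots,z_n$ centered at $x$ in which $\sH=\langle\partial_1,\dots,\partial_k\rangle$ and $\sG=\langle\partial_1,\dots,\partial_r\rangle$. Let $P:=\langle\partial_{k+1},\dots,\partial_r\rangle\subseteq T_xX$, and let $\sT\subseteq {T_R}_{|F}$ be the preimage of $P$ under $dp$. This is a vector bundle of rank $r$ on $F$, with an exact sequence
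$$0\to T_F\to\sT\to P\otimes\sO_F\to0.$$
Near $(x,x)$, the manifold $R$ coincides with $\Lambda$, and has coordinates $z_1,\dots,z_n,w_1,\dots,w_k$ in which
$$p=(z_1,\dots,z_n),\qquad q=(w_1,\dots,w_k,z_{k+1},\dots,z_n).$$
So, near $(x,x)$, the map $dq$ sends $\sT$ isomorphically onto $q^*\sG$, and $T_F$ onto $q^*\sH$. Since $\sG$ is a subbundle of $T_X$ and $F$ is connected, $dq$ maps $\sT$ into $q^*\sG$ over the whole of $F$. Let $s$ be the determinant of this map. It is a section of $q^*L-\det\sT\cong K_F+q^*L$.

Next, view $v_\sH$ as a section of $\wedge^k\sG\otimes\sO_X(K_\sH)$, and consider the composition
$$\wedge^{r-k}\sT\xrightarrow{\ dq\ }q^*(\wedge^{r-k}\sG)\xrightarrow{\ q^*v_\sH\wedge\,\bullet\ }q^*N.$$
It factors through $\wedge^{r-k}(\sT/T_F)\cong\sO_F$ near $(x,x)$, hence everywhere on $F$. This defines $e$, which vanishes wherever $q^*v_\sH$ does. The expression of $q$ in coordinates shows that $s$ and $e$ are non-zero at $(x,x)$.
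\end{proof}

\begin{claim}\label{claim:trivial}
The line bundle $N$ is numerically trivial.
\end{claim}

\begin{proof}
Let $A_1,\dots,A_{n-1}$ be very ample divisors, and let $C$ be the intersection of general members of the systems $|A_i|$. Then $C$ is a smooth connected curve that lies in $X^\circ$ and meets $X^1$. Its preimage $W:=p^{-1}(C)$ is connected, and is smooth of dimension $k+1$ by Bertini's theorem. The diagonal gives a section $\sigma$ of $W\to C$, along which the relative tangent bundle is $\sH_{|C}$. Hence
$$\sigma^*(K_{W/C}+q^*L)=(K_\sH+L)_{|C}=N_{|C}.$$
Apply Proposition \ref{prop:degree} to $q^*L$ and to the section $s$ over a point of $C\cap X^1$. We obtain
$$N\cdot A_1\cdots A_{n-1}\ge0.$$
With \eqref{eq:degN}, this gives $N\cdot A^{n-1}=0$, which proves the claim if $n=1$. If $n\ge2$, take $A_1=mA+N$ and $A_i=mA$ for $i\ge2$, with $m$ large. We get $N^2\cdot A^{n-2}\ge0$, and so $N\equiv0$ by the Hodge index theorem.
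\end{proof}

Let $x\in X^1$ and $F=p^{-1}(x)$. As a non-zero section of a numerically trivial line bundle, $e$ vanishes nowhere. Hence $q(F)\subseteq X^\circ$. The map $q_{|F}$ is tangent to $\sH$ near $(x,x)$, hence everywhere, so it is a holomorphic map to the leaf through $x$. Its image is a compact analytic subset of that leaf with non-empty interior, and is therefore the whole leaf. Thus every leaf of $\sH$ that meets $X^1$ is compact.

By Claim \ref{claim:trivial}, $-K_\sH=L-N$ is semi-positive. Proposition \ref{prop:regular} shows that $\sH$ is regular and is a direct summand of $T_X$. By Proposition \ref{prop:smooth}, $\sH=T_{X/Y}$ for a smooth morphism $\phi\colon X\to Y$ with connected fibers onto a projective manifold.

It remains to descend $\sG$. The subbundle $\sG/\sH\subseteq\phi^*T_Y$ defines a morphism from each fiber $\phi^{-1}(y)$ to a Grassmannian of $T_yY$. The Pl\"ucker line bundle pulls back to the restriction of $-N\equiv0$, so this morphism is constant. Therefore $\sG/\sH=\phi^*\sE$ for a subbundle $\sE\subseteq T_Y$. Local sections of $\sE$ lift locally to sections of $\sG$, so $\sE$ is stable under the bracket, and $\sG=\phi^{-1}\sE$. Finally $\phi^*K_\sE=-N\equiv0$, and hence $K_\sE\equiv0$.
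\end{proof}

\begin{rem}
Since $\mu_{\min}(T_{X/Y})>0$, the theorem of Bogomolov and McQuillan (\cite{BM16}; see also \cite[Theorem 1.1]{CP19}) shows that the fibers of $\phi$ are rationally connected, as they are in \cite{Dru19}. This fact is not part of Theorem \ref{thm:intro}, and it was not used above.
\end{rem}

\end{document}
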